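\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

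\title{Jumping of stable base loci on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nef cone and the movable cone of a Fano manifold are known to be deformation invariant. We prove that for every $k \ge 3$, the intermediate cone of divisors movable in codimension $k$ is not, and neither is the stable base locus decomposition. We also show that the dimension of the stable base locus of the canonical divisor can jump by any amount in a smooth family of varieties of general type.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In this paper we study what happens to \textbf{stable base loci} when a Fano manifold is deformed. For a $\QQ$-divisor $D$ on a projective manifold $X$ of dimension $n$, the stable base locus $\bB(D)$ is the common zero set of all sections of all positive multiples of $D$. These loci put two structures on the pseudoeffective cone. 1) Let $\Mov^{k}(X) \subset \mathrm{N}^{1}(X)_{\RR}$ be the closed cone spanned by the divisors with $\codim \bB(D) > k$. We obtain a chain
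\[
	\overline{\mathrm{Eff}}(X) = \Mov^{0}(X) \supset \Mov^{1}(X) \supset \cdots
	\supset \Mov^{n-1}(X) = \mathrm{Nef}(X),
\]
whose second term is the movable cone. These cones and their duals were investigated in \cite{Pay06, Cho12}. 2) By grouping together the divisors with the same $\bB(D)$, we obtain the \textbf{stable base locus decomposition} (\cite{ELMNP06}). If $X$ is Fano, then it is a Mori dream space (\cite{BCHM10}), and the Mori chamber decomposition of \cite{HK00} refines both structures. On a Mori dream space it can be strictly finer than the second one (\cite{LMR20}).

In a smooth family of Fano manifolds $X_{t}$, the spaces $\mathrm{N}^{1}(X_{t})_{\RR} = H^{2}(X_{t}, \RR)$ form a local system, so the cones of different fibers can be compared. Wi\'sniewski proved that the nef cone is constant (\cite{Wis91, Wis09}). De Fernex and Hacon proved that the Cox rings form a flat family, and that the pseudoeffective cone and the movable cone are constant (\cite{dFH11}). Thus both ends of the above chain are rigid. The results of de Fernex and Hacon allow $\QQ$-factorial terminal singularities, and they asked whether the whole Mori chamber decomposition is rigid as well. Totaro showed that it is not, by constructing terminal Fano varieties whose nef cone jumps (\cite{Tot12}). Because of Wi\'sniewski's theorem, such examples must be singular. To our knowledge, the following question on the smooth case has remained open.

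\begin{question}\label{que:main}
In a smooth family of Fano manifolds, are all cones $\Mov^{k}(X_{t})$ constant? Is the stable base locus decomposition constant?
\end{question}

We answer both parts in the negative. In the statements below, a \textbf{smooth family} is a smooth projective morphism with connected fibers onto a Zariski open set $T \subset \Aff^{1}$ containing $0$. A subscript $t$ denotes the restriction to the fiber over $t$.

\subsection{The first main result - Intermediate cones}

Our first theorem says that the dimension of a stable base locus can jump by any amount.

\begin{theorem}[Theorem \ref{thm:cones}]\label{thm:conesintro}
Let $j \ge 1$ and $c \ge 5j-2$ be integers. There are a smooth family $\cX \to T$ of Fano manifolds of Picard number three and a line bundle $D$ on $\cX$ such that:
\begin{enumerate}
\item $\codim \bB(D_{0}) = c$, and $\codim \bB(D_{t}) = c+j$ for $t \ne 0$.
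\item If $c \le k < c+j$, then $D_{t}$ is in the interior of $\Mov^{k}(X_{t})$ for $t \ne 0$, but $D_{0} \notin \Mov^{k}(X_{0})$.
\end{enumerate}
\end{theorem}

The case $j = 1$ shows that $\Mov^{k}$ fails to be deformation invariant for every $k \ge 3$.

The theorem has a consequence for canonical divisors. In a smooth family of varieties of general type, all pluricanonical forms on a fiber extend to the nearby fibers (\cite{Siu98}). Nevertheless the dimension of their common zero set is not an invariant.

\begin{corollary}[Corollary \ref{cor:canonical}]\label{cor:canonicalintro}
Let $j \ge 1$ and $c \ge 5j-2$. There is a smooth family $\cW \to T$ of varieties of general type such that $\codim \bB(K_{W_{0}}) = c$, and $\codim \bB(K_{W_{t}}) = c+j$ for $t \ne 0$.
\end{corollary}

Like the examples of Totaro, ours come from a degenerating quadric with a torus action. When the quadric $ta^{2} + \sum x_{l}y_{l} = 0$ becomes a cone, its intersection with the linear space $\{y = 0\}$ gains one dimension. We add a term $a^{3}u$, which removes the singularity of the special fiber without changing the section $\{u = 0\}$. Then we choose the torus action so that $\{u = y = 0\}$ lies in a stable base locus, and so that the rest of that base locus is small. Finally, we turn this local model into a Fano manifold by adding variables and equations.

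\subsection{The second main result - Stable base locus decomposition}

With a linear analogue of the same equation, we show that a single chamber can break into arbitrarily many chambers.

\begin{theorem}[Theorem \ref{thm:chambers}]\label{thm:chambersintro}
Let $N \ge 1$. There are a smooth family $\cX \to T$ of Fano manifolds and a line segment of $\QQ$-line bundles $D^{\beta}$ on $\cX$, where $\beta \in (0, N+1) \cap \QQ$, such that:
\begin{enumerate}
\item For $t \ne 0$, the stable base locus is constant on a neighborhood of the classes $D^{\beta}_{t}$ in $\mathrm{N}^{1}(X_{t})_{\QQ}$.
\item For $t = 0$ and $0 \le k \le N$, it is constant on a neighborhood of the classes $D^{\beta}_{0}$ with $k < \beta < k+1$, and these $N+1$ loci are distinct.
\end{enumerate}
\end{theorem}

Here the $X_{t}$ are hypersurfaces in a smooth toric variety. For $N = 1$ they have dimension eleven.

Two related problems are not settled in this paper. The first one is the only value of $k$ which is covered neither by \cite{dFH11} nor by Theorem \ref{thm:conesintro}.

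\begin{question}
Is $\Mov^{2}(X_{t})$ constant in a smooth family of Fano manifolds?
\end{question}

The second one is the invariance of the Mori chamber decomposition for Fano manifolds. Our theorems do not decide it, because a wall which base loci do not detect on $X_{t}$ may still separate two Mori chambers.

\subsection{Structure of the paper}

Section \ref{sec:baseloci} explains how to read off a stable base locus from homogeneous coordinates. In Section \ref{sec:local} we define the local model and compute the relevant codimensions. In Section \ref{sec:cones} we compactify it, and prove Theorem \ref{thm:conesintro} and Corollary \ref{cor:canonicalintro}. Section \ref{sec:chambers}, which depends only on Section \ref{sec:baseloci}, contains the proof of Theorem \ref{thm:chambersintro}.

All varieties are defined over $\CC$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Divisors and base loci}\label{sec:baseloci}

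This section collects the tools used in both constructions. They are standard in the theory of Cox rings (\cite{HK00, ADHL15}), and we include short proofs of the versions that we need.

\subsection{Stable divisors}

The following notion is from \cite{ELMNP06}.

\begin{definition}
A $\QQ$-divisor $D$ on a projective manifold $X$ is \textbf{stable} if $\bB(D-A) = \bB(D+A)$ for some ample $\QQ$-divisor $A$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $D$ be stable. Then $\bB(D') = \bB(D)$ for all $\QQ$-divisors $D'$ whose class is close enough to that of $D$. In particular, $D$ is in the interior of $\Mov^{k}(X)$ if $\codim \bB(D) > k$, and $D \notin \Mov^{k}(X)$ otherwise.
\end{lemma}

\begin{proof}
If $D'$ is close to $D$, then $D' - (D-A)$ and $(D+A) - D'$ are ample. Hence $\bB(D+A) \subset \bB(D') \subset \bB(D-A)$. The second statement follows, because the $\QQ$-divisors with $\codim \bB > k$ are dense in $\Mov^{k}(X)$.
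\end{proof}

\subsection{Towers of projective bundles}\label{ssec:towers}

Let $\Lambda$ be a lattice with an ordered basis $e_{1}, \dots, e_{\rho}$, and let $S$ be a polynomial ring whose variables have degrees in $\Lambda$. Suppose that we are given disjoint nonempty sets of variables $\Gamma_{1}, \dots, \Gamma_{\rho}$, called \textbf{blocks}, such that each variable in $\Gamma_{i}$ has its degree in $e_{i} + \ZZ e_{1} + \dots + \ZZ e_{i-1}$. There may be other variables, which belong to no block.

Let $U \subset \spec S$ be the open set where every block has a nonzero variable. The torus $G = \spec \CC[\Lambda]$ acts freely on $U$. If we use the block variables only, the quotient is a tower $P = P_{\rho} \to \dots \to P_{1} \to P_{0} = \spec \CC$ of projective bundles. The full quotient $E = U/G$ is the total space of a split vector bundle over $P$, with the remaining variables as fiber coordinates. Each $\delta \in \Lambda$ defines a line bundle on $P$. We write $\delta$ for this line bundle and for its pull-backs. Since $E$ is toric, $-K_{E}$ is the sum of the degrees of all variables.

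\begin{lemma}\label{lem:ample}
For $1 \le i \le \rho$, let $\delta_{i} \in e_{i} + \ZZ e_{1} + \dots + \ZZ e_{i-1}$ be base-point-free on $P$. Then every linear combination of $\delta_{1}, \dots, \delta_{\rho}$ with positive integer coefficients is ample.
\end{lemma}

\begin{proof}
Such a combination is base-point-free, so it is enough to show that it is positive on each curve $C \subset P$. Take the smallest $i$ such that the image of $C$ in $P_{i}$ is a curve. This image is in a fiber of $P_{i} \to P_{i-1}$, thus $\delta_{i} \cdot C > 0$.
\end{proof}

\subsection{Base loci on complete intersections}

Let $\overline{X} \subset \spec S$ be a complete intersection defined by homogeneous equations, and let $X = (\overline{X} \cap U)/G \subset E$. Assume that $X$ is smooth and connected, and that $X \to P$ is a closed embedding. For $p \in X$, let $C(p) \subset \Lambda_{\RR}$ be the cone spanned by the degrees of the variables which do not vanish at $p$.

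\begin{lemma}\label{lem:criterion}
Let $\eta$ be either a variable or the constant $1$. Assume that $(\overline{X} \setminus U) \cap \{\eta \ne 0\}$ has codimension at least two in $\overline{X}$. Let $\delta \in \Lambda_{\QQ}$, and let $Z \subset X \cap \{\eta \ne 0\}$ be a subset such that:
\begin{enumerate}
\item For $p \in X \setminus Z$, the class $\delta$ is in the interior of $C(p)$.
\item For $p \in Z$, there is a linear form $\varphi$ on $\Lambda_{\RR}$ with $\varphi(\deg \eta) = 0$, $\varphi \ge 0$ on $C(p)$, and $\varphi(\delta) < 0$.
\end{enumerate}
Then $\delta$ is stable on $X$ and $\bB(\delta) = Z$.
\end{lemma}

\begin{proof}
If $p \notin Z$, then a positive multiple of $\delta$ is the degree of a monomial which does not vanish at $p$. So $p \notin \bB(\delta)$.

Let $p \in Z$. A section of $k\delta$ with $k > 0$ is a regular function of degree $k\delta$ on $\overline{X} \cap U$. Since $\overline{X}$ is Cohen--Macaulay, its restriction to $\{\eta \ne 0\}$ extends to $\overline{X} \cap \{\eta \ne 0\}$. Hence it is a linear combination of monomials of degree $k\delta$ in $S[\eta^{-1}]$. If one of these monomials were nonzero at $p$, we would have $\varphi(k\delta) \ge 0$. Therefore $p \in \bB(\delta)$.

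There are only finitely many cones $C(p)$, so (1) and (2) continue to hold on a neighborhood of $\delta$ in $\Lambda_{\QQ}$. Because $\Lambda$ contains an ample class, $\delta$ is stable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The local model}\label{sec:local}

In this section and the next one, we fix integers $j \ge 1$ and $c \ge 5j-2$, and we set $d = c-2j+2$. Note that $d \ge 3$.

\subsection{Equations}

Let $\Lambda = \ZZ^{3}$, with the ordered basis $h, \zeta, H$. Let $\Aff$ be the affine space whose coordinates are listed in Table \ref{tbl:local}. A letter without an index stands for the whole group of variables, so $y = 0$ means that $y_{k} = 0$ for all $k$.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
variable & range & degree\\ \hline
$a_{i}$ & $0 \le i \le j-1$ & $H$\\ \hline
$x_{l}$ & $0 \le l \le d-1$ & $H+3h+\zeta$\\ \hline
$y_{k}$ & $0 \le k \le j+d-2$ & $H-3h$\\ \hline
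$u_{k}$ & $0 \le k \le 2j-2$ & $-H+\zeta$\\ \hline
$b_{k}$ & $0 \le k \le j+d-2$ & $-H+2h+\zeta$\\ \hline
$q_{ik}$ & $0 \le i \le j-1$, \ $0 \le k \le j+d-2$ & $6h+\zeta$\\ \hline
$\tau_{i}$ & $0 \le i \le j-1$ & $\zeta$\\ \hline
\end{tabular}
\medskip
\caption{Coordinates of the local model}\label{tbl:local}
\end{table}

\begin{definition}
For $t \in \CC$, let $Y_{t} \subset \Aff$ be the zero scheme of
\[
	f_{i} = t\tau_{i}a_{i}^{2} + \sum_{l=0}^{j-1} a_{l}^{3}u_{i+l}
	+ \sum_{l=0}^{d-1} x_{l}y_{i+l} + \sum_{k=0}^{j+d-2} q_{ik}y_{k}^{2},
	\qquad 0 \le i \le j-1.
\]
Let $Y_{t}^{\circ} \subset Y_{t}$ be the open set where $(a,x,y) \ne 0$.
\end{definition}

Each $f_{i}$ is homogeneous of degree $2H+\zeta$. The number of the variables $a, x, y$ is $2j+2d-1$. The number of the variables $u, b$ and the number of the variables $u, y$ are both equal to
\begin{equation}\label{eqn:count}
	(2j-1) + (j+d-1) = c+j.
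\end{equation}

\begin{lemma}\label{lem:localsmooth}
For every $t$, the scheme $Y_{t}$ is a complete intersection, $Y_{t}^{\circ}$ is smooth, and $Y_{t} \setminus Y_{t}^{\circ}$ has codimension at least four in $Y_{t}$. Moreover, wherever $(x,y) \ne 0$, the Jacobian of $f_{0}, \dots, f_{j-1}$ with respect to the variables $y$ and $q$ has rank $j$.
\end{lemma}

\begin{proof}
If $y_{k} \ne 0$ for some $k$, then the matrix $(\partial f_{i}/\partial q_{i'k})_{i,i'}$ is $y_{k}^{2}$ times the identity. Suppose that $y = 0$. Take a nonzero vector $(\lambda_{0}, \dots, \lambda_{j-1})$ and let $f = \sum \lambda_{i}f_{i}$. With an indeterminate $s$, we have
\[
	\sum_{k} \frac{\partial f}{\partial y_{k}}s^{k}
	= \Big(\sum_{i} \lambda_{i}s^{i}\Big)\Big(\sum_{l} x_{l}s^{l}\Big),
	\qquad
	\sum_{k} \frac{\partial f}{\partial u_{k}}s^{k}
	= \Big(\sum_{i} \lambda_{i}s^{i}\Big)\Big(\sum_{l} a_{l}^{3}s^{l}\Big).
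\]
The first product is nonzero if $x \ne 0$, and this proves the last statement. The second product is nonzero if $a \ne 0$. Thus $Y_{t}^{\circ}$ is smooth of codimension $j$ in $\Aff$. Its complement in $Y_{t}$ is a linear space of codimension $2j+2d-1 \ge j+4$ in $\Aff$.
\end{proof}

\subsection{The jumping locus}

Consider the union of two linear spaces
\begin{equation}\label{eqn:B}
	B = \{u = b = 0\} \cup \{u = y = 0\} \subset \Aff.
\end{equation}

\begin{lemma}\label{lem:localcodim}
The codimension of $B \cap Y_{t}^{\circ}$ in $Y_{t}^{\circ}$ is $c$ for $t = 0$, and it is $c+j$ for $t \ne 0$.
\end{lemma}

\begin{proof}
By \eqref{eqn:count}, both linear spaces have codimension $c+j$ in $\Aff$.

On $\{u = b = 0\}$, the equations $f_{i}$ are transversal outside $\{x = y = 0\}$, by the last statement of Lemma \ref{lem:localsmooth}. The excluded subspace has codimension $j+2d-1 \ge j$ in $\{u = b = 0\}$. So $\{u = b = 0\} \cap Y_{t}^{\circ}$ has codimension at least $c+j$ in $Y_{t}^{\circ}$, for every $t$.

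On $\{u = y = 0\}$, we have $f_{i} = t\tau_{i}a_{i}^{2}$. If $t = 0$, this linear space is contained in $Y_{0}$, where its codimension is $(c+j)-j = c$. If $t \ne 0$, the $j$ equations cut it in codimension $j$, so the intersection has codimension $c+j$ in $Y_{t}$. In both cases there is no condition on $x$, hence every component meets $Y_{t}^{\circ}$.
\end{proof}

\begin{remark}
Let $j = 1$, and put $\bar{a} = ua$, $\bar{x} = ux$, $\bar{y} = uy$. On the slice $q = 0$, $\tau = 1$, we have
\[
	u^{2}f_{0} = t\bar{a}^{2} + \bar{a}^{3} + \sum \bar{x}_{l}\bar{y}_{l}.
\]
This is a node which degenerates to an $A_{2}$-singularity. The blow-up of the origin resolves all members of the family simultaneously, and $f_{0}$ is the equation of the blow-up. The exceptional divisor $\{u = 0\}$ is the quadric mentioned in the introduction.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Jumping of the intermediate cones}\label{sec:cones}

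We now prove the first main result.

\begin{theorem}\label{thm:cones}
Let $j \ge 1$ and $c \ge 5j-2$ be integers. There are a smooth family $\cX \to T$ of Fano manifolds of Picard number three and a line bundle $D$ on $\cX$ such that:
\begin{enumerate}
\item $\codim \bB(D_{0}) = c$, and $\codim \bB(D_{t}) = c+j$ for $t \ne 0$.
\item If $c \le k < c+j$, then $D_{t}$ is in the interior of $\Mov^{k}(X_{t})$ for $t \ne 0$, but $D_{0} \notin \Mov^{k}(X_{0})$.
\end{enumerate}
\end{theorem}

The variables $a, x, y$ will form a block, while $u, b, q$ will be fiber coordinates of a vector bundle. To get a projective variety, we add equations which express $u, b, q$ in terms of block variables. The number of these equations is bounded, apart from those which come with a new variable of the same degree. So we can make the anticanonical class ample by taking the other two blocks large.

\subsection{Compactification}

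Let $M_{1}$ be the set of all monomials of the forms
\[
	a_{i}b_{k}, \qquad x_{l}u_{k}, \qquad x_{l}b_{k}, \qquad q_{ik}.
\]
Their degrees are $2h+\zeta$, $3h+2\zeta$, $5h+2\zeta$, and $6h+\zeta$ respectively. Let $\nu = |M_{1}|$ and fix an integer $m \ge \nu+4$. Introduce new variables $w_{1}, \dots, w_{m}$ of degree $h$ and $z_{1}, \dots, z_{m}$ of degree $\zeta$. Let $M_{2}$ be the set of all monomials of the forms
\[
	a_{i}u_{k}, \qquad y_{l}u_{k}w_{r}^{3}, \qquad y_{l}b_{k}w_{r}.
\]
All of them have degree $\zeta$. For each $\mu \in M_{2}$, introduce one more variable $v_{\mu}$ of degree $\zeta$.

Let $S$ be the polynomial ring in the coordinates of $\Aff$ and in $w, z, v$. We apply the construction of Section \ref{ssec:towers} to the blocks
\[
	\Gamma_{1} = \{w\}, \qquad \Gamma_{2} = \{z, v, \tau\}, \qquad
	\Gamma_{3} = \{a, x, y\},
\]
and obtain $U$, $E$, and $P$. For each $\mu \in M_{1}$, choose a general polynomial $g_{\mu}$ of degree $\deg \mu$ in the variables $\Gamma_{1} \cup \Gamma_{2}$. It does not depend on $t$.

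\begin{definition}
Let $\overline{X}_{t} \subset \spec S$ be defined by
\begin{equation}\label{eqn:X}
	f_{i} = 0 \quad (0 \le i \le j-1), \qquad
	\mu = v_{\mu} \quad (\mu \in M_{2}), \qquad
	\mu = g_{\mu} \quad (\mu \in M_{1}).
\end{equation}
Let $X_{t} = (\overline{X}_{t} \cap U)/G$, and let $\cX \subset E \times \Aff^{1}$ be the total space of this family.
\end{definition}

The next lemma allows us to compute codimensions on the local model.

\begin{lemma}\label{lem:fibers}
Every fiber $F$ of the projection $\pi : \overline{X}_{t} \to Y_{t}$ is nonempty, of pure dimension $2m-\nu$. The subsets $F \cap \{w = 0\}$ and $F \cap \{z = 0\}$ have codimension at least four in $F$.
\end{lemma}

\begin{proof}
Fix a point of $Y_{t}$. Then $\tau$ and the monomials in $M_{1}$ are constants, and each $v_{\mu}$ is a polynomial of degree at most three in $w$. So $F \subset \Aff^{2m}$ is defined by $\nu$ polynomials $g_{\mu} - \mu$ in $w$ and $z$. Give weight one to $w$ and weight four to $z$. The part of highest weight of $g_{\mu} - \mu$ is
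\[
	\bar{g}_{\mu}(w,z) = g_{\mu}|_{v = \tau = 0},
\]
which depends neither on the chosen point nor on $t$. It is a general bihomogeneous form, of positive degree in both $w$ and $z$. Outside $\{w = 0\} \cup \{z = 0\}$, such forms meet properly. These two linear spaces have dimension $m \le 2m-\nu-4$. Hence the common zero set of the $\bar{g}_{\mu}$ has dimension $2m-\nu$.

Homogenize the equations of $F$ with a new variable $s$ of weight one, and let $F' \subset \Aff^{2m+1}$ be their zero set. Each component of $F'$ contains the origin and has dimension at least $2m+1-\nu$. On the other hand, $F' \cap \{s = 0\}$ has dimension $2m-\nu$. Thus each component has dimension exactly $2m+1-\nu$, and none is contained in $\{s = 0\}$. Since $F' \cap \{s \ne 0\} \cong F \times \CC^{*}$, we obtain the first statement. The second one follows from $m \le 2m-\nu-4$.
\end{proof}

\begin{corollary}\label{cor:ci}
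For every $t$, the scheme $\overline{X}_{t}$ is a complete intersection, and $\overline{X}_{t} \setminus U$ has codimension at least four in it.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:localsmooth} and \ref{lem:fibers}, the codimension of $\overline{X}_{t}$ is $j + |M_{2}| + \nu$, which is the number of equations. The complement of $U$ is contained in the union of $\{w = 0\}$, $\{z = 0\}$, and $\pi^{-1}(Y_{t} \setminus Y_{t}^{\circ})$. The same lemmas show that each of these has codimension at least four.
\end{proof}

\subsection{The family of Fano manifolds}

\begin{lemma}\label{lem:family}
The projection $\cX \to P \times \Aff^{1}$ is a closed embedding. The morphism $\cX \to \Aff^{1}$ is smooth over a Zariski open neighborhood $T$ of $0$.
\end{lemma}

\begin{proof}
Cover $P$ by the charts on which one chosen variable from each block is nonzero. Let $w_{r}$ be the one from $\Gamma_{1}$. Depending on the one from $\Gamma_{3}$, the equations \eqref{eqn:X} express
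\[
	(a_{i}u_{k},\ a_{i}b_{k}), \qquad (x_{l}u_{k},\ x_{l}b_{k}), \qquad \mbox{or} \qquad
	(y_{l}w_{r}^{3}u_{k},\ y_{l}w_{r}b_{k})
\]
as polynomials in block variables, for all $k$. They do the same for $q_{ik}$. So over each chart, $\cX$ is a closed subscheme of a section of $E \times \Aff^{1} \to P \times \Aff^{1}$. This proves the first statement.

By Lemma \ref{lem:localsmooth}, the first two groups of equations in \eqref{eqn:X}, with $t = 0$, cut out a smooth subscheme $E' \subset E$ transversally. For $\mu \in M_{1}$, the polynomials of degree $\deg \mu$ in $\Gamma_{1} \cup \Gamma_{2}$ have no common zero on $E$. Therefore the incidence variety
\[
	\{(p, (g_{\mu})_{\mu \in M_{1}}) \;|\; p \in E',\ g_{\mu}(p) = \mu(p)
	\mbox{ for all } \mu \in M_{1}\}
\]
is an affine bundle over $E'$, and it is smooth. By generic smoothness, $X_{0}$ is smooth for a general choice of the $g_{\mu}$. Its codimension in $E$ is the number of equations, so the Jacobian criterion shows that $\cX \to \Aff^{1}$ is smooth along $X_{0}$. Since this morphism is proper, it is smooth over a neighborhood of $0$.
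\end{proof}

From now on we restrict $\cX$ to $T$.

\begin{proposition}\label{prop:Fano}
If $m$ is sufficiently large, then for every $t \in T$, the fiber $X_{t}$ is a Fano manifold with $\Pic(X_{t}) \cong \Lambda$.
\end{proposition}

\begin{proof}
Let $R$ be the coordinate ring of $\overline{X}_{t}$. The linear form with the values $1, 5, 4$ on $h, \zeta, H$ is positive on the degree of every variable, so $R$ is positively graded. By Corollary \ref{cor:ci} and Lemma \ref{lem:family}, $R$ is a complete intersection which is regular in codimension three. In particular it is a normal domain, and $X_{t}$ is connected. By Grothendieck's theorem, a local complete intersection which is factorial in codimension at most three is factorial (\cite[Exp.~XI, Corollaire 3.14]{SGA2}). The class group of a positively graded normal domain equals that of its local ring at the vertex (\cite[Corollary 10.3]{Fos73}), so $R$ is factorial. Hence $\overline{X}_{t} \cap U$ has trivial Picard group and only constant units. It follows that $\Pic(X_{t})$ is the character group $\Lambda$ of $G$.

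By adjunction, $-K_{X_{t}}$ is the sum of the degrees of the variables minus the sum of the degrees of the equations. Each variable $v_{\mu}$ cancels against its own equation. Thus
\begin{equation}\label{eqn:K}
	-K_{X_{t}} = \alpha(H+3h+\zeta) + (m+\beta_{0})h + (m+\gamma_{0})\zeta,
\end{equation}
where the integers $\alpha, \beta_{0}, \gamma_{0}$ do not depend on $m$. The only equations whose degrees involve $H$ are the $f_{i}$. By \eqref{eqn:count},
\[
	\alpha = (2j+2d-1) - (c+j) - 2j = c-5j+3 \ge 1.
\]
The classes $h$ and $\zeta$ are base-point-free on $P$. So is $H+3h+\zeta$, because it is obtained from the degree of any variable in $\Gamma_{3}$ by adding nonnegative multiples of $h$ and $\zeta$. By Lemma \ref{lem:ample}, the class \eqref{eqn:K} is ample on $P$ for large $m$. Then it is ample on $X_{t} \subset P$.
\end{proof}

\subsection{The stable base locus}

We fix $m$ as in Proposition \ref{prop:Fano}, and define
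\[
	D = -H+h+3\zeta.
\]
Figure \ref{fig:degrees} shows its position. Modulo $\zeta$, it lies in the cone spanned by the degrees of $u$ and $w$, and also in the cone spanned by the degrees of $b$ and $y$.

\begin{figure}[!ht]
\begin{tikzpicture}[xscale=1.6, yscale=0.7]
	\draw[->][line width=1pt] (0,0) -- (1,0) node[right] {$a$};
	\draw[->][line width=1pt] (0,0) -- (1,3) node[right] {$x$};
	\draw[->][line width=1pt] (0,0) -- (1,-3) node[right] {$y$};
	\draw[->][line width=1pt] (0,0) -- (0,2.6) node[above] {$w, q$};
	\draw[->][line width=1pt] (0,0) -- (-1,2) node[left] {$b$};
	\draw[->][line width=1pt] (0,0) -- (-1,0) node[left] {$u$};
	\draw[->][line width=1pt][dashed] (0,0) -- (-1,1) node[left] {$D$};
\end{tikzpicture}
\caption{Rays spanned by the degrees modulo $\zeta$}\label{fig:degrees}
\end{figure}

\begin{proposition}\label{prop:baselocus}
For every $t \in T$, the class $D_{t}$ is stable and
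\[
	\bB(D_{t}) = X_{t} \cap \big(\{u = b = 0\} \cup \{u = y = 0\}\big).
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:ci}, we can apply Lemma \ref{lem:criterion} with $\eta = 1$. Every cone $C(p)$ contains $h$ and $\zeta$. At a point outside the stated locus, either $u \ne 0$, or $b \ne 0$ and $y \ne 0$. In these two cases we use
\[
	D = (-H+\zeta) + h + 2\zeta, \qquad
	D = 2(-H+2h+\zeta) + (H-3h) + \zeta
\]
respectively. Each formula writes $D$ as a positive combination of a basis of $\Lambda$ contained in $C(p)$. So $D$ is in the interior of $C(p)$.

On $\{u = b = 0\}$, let $\varphi$ be the linear form with the values $0, 0, 1$ on $h, \zeta, H$. It is nonnegative on the degrees of all variables except $u$ and $b$. On $\{u = y = 0\}$, let $\varphi$ be the linear form with the values $1, 0, 2$. It is nonnegative on the degrees of all variables except $u$ and $y$. In both cases $\varphi(D) = -1$.
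\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
By Lemma \ref{lem:family} and Proposition \ref{prop:Fano}, $\cX \to T$ is a smooth family of Fano manifolds of Picard number three. By Lemma \ref{lem:fibers}, the map $\overline{X}_{t} \cap U \to Y_{t}^{\circ}$ is surjective and all of its fibers have the same dimension. By Proposition \ref{prop:baselocus}, the inverse image of $\bB(D_{t})$ in $\overline{X}_{t} \cap U$ is the inverse image of $B \cap Y_{t}^{\circ}$. So Item (1) follows from Lemma \ref{lem:localcodim}. Since $D_{t}$ is stable, Item (2) follows from Lemma \ref{lem:stable}.
\end{proof}

\subsection{Canonical divisors}

\begin{corollary}\label{cor:canonical}
Let $j \ge 1$ and $c \ge 5j-2$. There is a smooth family $\cW \to T$ of varieties of general type such that $\codim \bB(K_{W_{0}}) = c$, and $\codim \bB(K_{W_{t}}) = c+j$ for $t \ne 0$.
\end{corollary}

\begin{proof}
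By \eqref{eqn:K}, the class
\[
	L = D - K_{X_{t}} = (\alpha-1)(H+3h+\zeta) + (m+\beta_{0}+4)h + (m+\gamma_{0}+4)\zeta
\]
is nonzero and base-point-free on $P$. A general member of $|2L|$ cuts out a nonempty smooth divisor on $X_{0}$. After shrinking $T$, it does so on every $X_{t}$. Let $\phi : \cW \to \cX$ be the double cover branched along it. Then $\cW \to T$ is a smooth family, and
\[
	K_{W_{t}} = \phi^{*}(K_{X_{t}}+L) = \phi^{*}D_{t}.
\]
Since $D_{t}$ is stable and $\bB(D_{t}) \ne X_{t}$, the class $D_{t}$ is big. So $W_{t}$ is of general type.

It remains to check that $\bB(\phi^{*}D_{t}) = \phi^{-1}\bB(D_{t})$. The inclusion $\subset$ is clear. If $p \notin \bB(\phi^{*}D_{t})$, then the same is true for its conjugate $p'$, and a general section of a suitable multiple of $\phi^{*}D_{t}$ is nonzero at both $p$ and $p'$. Its norm is a section of a multiple of $D_{t}$ which is nonzero at $\phi(p)$.
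\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Jumping of the stable base locus decomposition}\label{sec:chambers}

In the previous section, the locus $\{u = y = 0\}$ is smaller on a general fiber than on the special fiber, but it is not empty. To make a wall disappear, we need a locus which is present on the special fiber only. We obtain it from an equation whose first term is linear in $a$.

\begin{theorem}\label{thm:chambers}
Let $N \ge 1$. There are a smooth family $\cX \to T$ of Fano manifolds and a line segment of $\QQ$-line bundles $D^{\beta}$ on $\cX$, where $\beta \in (0, N+1) \cap \QQ$, such that:
\begin{enumerate}
\item For $t \ne 0$, the stable base locus is constant on a neighborhood of the classes $D^{\beta}_{t}$ in $\mathrm{N}^{1}(X_{t})_{\QQ}$.
\item For $t = 0$ and $0 \le k \le N$, it is constant on a neighborhood of the classes $D^{\beta}_{0}$ with $k < \beta < k+1$, and these $N+1$ loci are distinct.
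\end{enumerate}
\end{theorem}

The notation of this section is independent of that of Sections \ref{sec:local} and \ref{sec:cones}.

\subsection{A pencil of hypersurfaces}

Set $r = (N+1)(3N+4)/2$. Let $\Lambda = \ZZ^{4}$, with the ordered basis $h, H, \sigma, \xi$. Let $P$ be the tower defined by the blocks in Table \ref{tbl:tower}. There are no other variables, so $E = P$.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|}
\hline
block & variable & degree\\ \hline
$\Gamma_{1}$ & $w_{0}, \dots, w_{r}$ & $h$\\ \hline
$\Gamma_{2}$ & $a$ & $H$\\
& $y_{1}, \dots, y_{N+2}$ & $H-(N+1)h$\\ \hline
$\Gamma_{3}$ & $z$ & $\sigma$\\
& $u$ & $\sigma-H$\\ \hline
$\Gamma_{4}$ & $b_{0}$ & $\xi$\\
& $b_{l}$, \ $1 \le l \le N$ & $\xi-H+lh$\\ \hline
\end{tabular}
\medskip
\caption{Coordinates of $P$}\label{tbl:tower}
\end{table}

From the table we see successively that
\begin{equation}\label{eqn:free}
	h,\ H,\ \sigma,\ \xi+Nh \in C(p) \quad \mbox{for every } p \in P,
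\end{equation}
and that these four classes are base-point-free. Choose general forms $q_{i}(w)$ of degree $N+1$ and $q_{i}'(w)$ of degree $2N+2$. Let $X_{t} \subset P$ be the hypersurface of class $H+\sigma$ defined by
\[
	f = z\Big(ta + \sum_{i=1}^{N+2} q_{i}y_{i}\Big)
	+ u\Big(a^{2} + \sum_{i=1}^{N+2} q_{i}'y_{i}^{2}\Big).
\]
If $y = 0$, then $a \ne 0$. So
\begin{equation}\label{eqn:yzero}
	X_{t} \cap \{y = 0\} = \{y = 0,\ tz+ua = 0\}.
\end{equation}

\begin{lemma}\label{lem:pencil}
Over a Zariski open neighborhood $T$ of $0$, the hypersurfaces $X_{t}$ form a smooth family $\cX \to T$ of Fano manifolds of dimension $r+2N+2$.
\end{lemma}

\begin{proof}
As $q_{i}$ and $q_{i}'$ vary, the hypersurfaces $X_{0}$ span a linear system with base locus $\{u = y = 0\}$. Along this locus, $\partial f/\partial u = a^{2} \ne 0$. So $X_{0}$ is smooth by Bertini's theorem, and then so are the nearby $X_{t}$. They are connected, because $|H+\sigma|$ defines a morphism whose image has dimension at least two. The sum of the degrees of the variables is
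\[
	\Big(r+1-(N+1)(N+2)+\frac{N(N+1)}{2}\Big)h + 2H + 2\sigma + (N+1)\xi.
\]
By adjunction and the choice of $r$,
\[
	-K_{X_{t}} = h + H + \sigma + (N+1)(\xi+Nh).
\]
This class is ample by Lemma \ref{lem:ample}.
\end{proof}

\subsection{Base loci along a segment}

For a rational number $0 < \beta < N+1$, define
\[
	D^{\beta} = -H + \beta h + (N+2)(\sigma+\xi).
\]
Consider the following subsets of $P$, where $0 \le k \le N$:
\begin{gather*}
	Z_{1} = \{u = b_{1} = \dots = b_{N} = 0\}, \qquad Z_{2} = \{y = b_{0} = 0\},\\
	V_{k} = \{u = y = 0,\ b_{l} = 0 \mbox{ for } 1 \le l \le k\}.
\end{gather*}
By \eqref{eqn:yzero}, each $V_{k}$ is contained in $X_{0}$, and it is disjoint from $X_{t}$ for $t \ne 0$.

\begin{proposition}\label{prop:segment}
Let $t \in T$ and $k = \lfloor \beta \rfloor$. If $t = 0$, assume that $\beta$ is not an integer. Then $D^{\beta}_{t}$ is stable, and
\[
	\bB(D^{\beta}_{t}) = X_{t} \cap (Z_{1} \cup Z_{2} \cup V_{k}).
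\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:criterion} with $\eta = z$. In the affine hypersurface $\{f = 0\}$, the loci $\{w = 0\}$ and $\{a = y = 0\}$ have codimension at least two. The locus $\{b = 0\}$ has codimension $N+1 \ge 2$, because $f$ does not involve $b$. Also $z \ne 0$ on $Z_{1}$ and on $V_{k}$, since $u = 0$ there, and $z \ne 0$ on $X_{t} \cap Z_{2}$ by \eqref{eqn:yzero}. It remains to check the two numbered conditions of the lemma.

Let $p \in X_{t}$ be outside $Z_{1} \cup Z_{2} \cup V_{k}$. We claim that one of the following holds at $p$:
\begin{enumerate}
\item[(i)] $b_{0} \ne 0$ and $u \ne 0$;
\item[(ii)] $y \ne 0$ and $b_{l} \ne 0$ for some $l \ge 1$;
\item[(iii)] $t = 0$, $b_{0} \ne 0$, and $b_{l} \ne 0$ for some $1 \le l < \beta$.
\end{enumerate}
If $b_{0} = 0$, then $y \ne 0$ because $p \notin Z_{2}$, and we have (ii). Suppose that $b_{0} \ne 0$ and that (i) fails, so $u = 0$. If $y \ne 0$, then $p \notin Z_{1}$ gives (ii). If $y = 0$, then $t = 0$ by \eqref{eqn:yzero}, so $k < \beta$, and $p \notin V_{k}$ gives (iii). This proves the claim.

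In these three cases, we write respectively
\begin{align*}
	D^{\beta} &= (N+2)\xi + (N+2)(\sigma-H) + (N+1)H + \beta h,\\
	D^{\beta} &= (N+2)(\xi-H+lh) + (N+2)\sigma + (N+1)\big(H-(N+1)h\big)\\
	&\qquad + \big(\beta+(N+1)^{2}-(N+2)l\big)h,\\
	D^{\beta} &= (N+1)\xi + (\xi-H+lh) + (N+2)\sigma + (\beta-l)h.
\end{align*}
Note that $(N+1)^{2} > (N+2)l$ for $l \le N$. In view of \eqref{eqn:free}, each formula is a positive combination of a basis of $\Lambda$ contained in $C(p)$. Thus condition (1) holds.

For condition (2), we use the linear forms in Table \ref{tbl:forms}. Each of them vanishes on $\sigma = \deg z$, and it is nonnegative on the degrees of the variables which do not vanish identically on the given locus. The last row is needed only for $t = 0$.
\end{proof}

\begin{table}[!ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
locus & $\varphi(h)$ & $\varphi(H)$ & $\varphi(\sigma)$ & $\varphi(\xi)$ & $\varphi(D^{\beta})$\\ \hline
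$Z_{1}$ & $0$ & $1$ & $0$ & $0$ & $-1$\\ \hline
$Z_{2}$ & $1$ & $0$ & $0$ & $-1$ & $\beta-N-2$\\ \hline
$V_{k}$ & $1$ & $k+1$ & $0$ & $0$ & $\beta-k-1$\\ \hline
\end{tabular}
\medskip
\caption{Linear forms which are negative on $D^{\beta}$}\label{tbl:forms}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:chambers}]
Take the family of Lemma \ref{lem:pencil}. For $t \ne 0$, Proposition \ref{prop:segment} shows that every $D^{\beta}_{t}$ is stable, with the same stable base locus $X_{t} \cap (Z_{1} \cup Z_{2})$. By Lemma \ref{lem:stable} we obtain Item (1).

For $k < \beta < k+1$, the class $D^{\beta}_{0}$ is stable and
\[
	\bB(D^{\beta}_{0}) = \big(X_{0} \cap (Z_{1} \cup Z_{2})\big) \cup V_{k}.
\]
These loci decrease with $k$. If $k < N$, a point of $V_{k}$ with $b_{0} \ne 0$ and $b_{k+1} \ne 0$ is not in $Z_{1} \cup Z_{2} \cup V_{k+1}$. So they decrease strictly, and Item (2) follows.
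\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
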